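\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{latexsym}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{corol}[equation]{Corollary}

\title{The sharp constant in Payne's inequality for convex clamped plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
{\bf Abstract:} We consider the first eigenvalue $\Gamma$ of the clamped plate and the first eigenvalue $\lambda$ of the fixed membrane on a bounded convex open set. A classical inequality of Payne states that $\Gamma\le \frac{16}{3}\lambda^2$ in the plane. We prove that the best constant is $(\beta/\pi)^4\approx 5.139$ in every dimension, where $\beta$ is the first positive root of $\cos\beta\cosh\beta=1$. This is the value corresponding to an infinite slab. We also provide an explicit remainder of optimal order and describe all maximizing sequences in the plane. Finally, we deduce the sharp upper bound for $\Gamma$ in terms of perimeter and volume.

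\vspace{11pt}

\section{Introduction}

Let $N\ge 2$ and $\Omega$ be a bounded open set in ${\mathbb{R}}^N$. We consider the eigenvalue problems
\begin{equation}\label{classic}
\left\{
\begin{array}{ll}
-\Delta u=\lambda u, & {\rm in}\ \Omega,\vspace{1mm}\\
u=0, & {\rm on}\ \partial\Omega,
\end{array}\right.
\qquad\quad
\left\{
\begin{array}{ll}
\Delta^2 v=\Gamma v, & {\rm in}\ \Omega,\vspace{1mm}\\
v=|\nabla v|=0, & {\rm on}\ \partial\Omega,
\end{array}\right.
\end{equation}
and we denote their first eigenvalues by $\lambda[\Omega]$ and $\Gamma[\Omega]$. For $N=2$, these numbers determine the fundamental tones of a fixed membrane and of a clamped plate having the shape $\Omega$.

This paper concerns the ratio $\Gamma[\Omega]/\lambda[\Omega]^2$, which is invariant under dilations. The comparison of plates with membranes has a long history, for which we refer to Payne~\cite{paynerev}, Ashbaugh and Laugesen~\cite{ashlau} and Ashbaugh~\cite{ash}. See also Buoso and Freitas~\cite{buofre} for operators of higher order. The ratio is always larger than one. Its minimization has recently been used in the study of Rayleigh's conjecture, see Suragan~\cite{sur} and Dai, Sun and Zhang~\cite{dsz}. On the other hand, an upper bound requires geometric assumptions. For example, removing a fine grid of points from a planar domain leaves $\lambda$ unchanged and makes $\Gamma$ as large as we wish.

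In 1960, Payne~\cite{payne} proved that
\begin{equation}\label{payne}
\Gamma[\Omega]\le \frac{16}{3}\,\lambda[\Omega]^2
\end{equation}
for all planar convex domains, by testing the plate problem with the square of the first membrane eigenfunction. His companion inequality for the buckling load has been improved by Acampora, Cristoforoni, Nitsch and Trombetti~\cite{acnt}. Long rectangles show that the constant in (\ref{payne}) cannot be lowered below $(\beta/\pi)^4$, where $\beta=4.73004\ldots$ is the first positive root of the clamped beam equation $\cos\beta\cosh\beta=1$. Thus the best constant lies between $(\beta/\pi)^4\approx 5.139$ and $16/3\approx 5.333$. To our knowledge, its value has not been determined, even in the plane.

Our aim is to close this gap. We prove that
\begin{equation}\label{sharp}
\Gamma[\Omega]<\Bigl(\frac{\beta}{\pi}\Bigr)^4\lambda[\Omega]^2
\end{equation}
for all bounded convex open sets in any dimension, with an explicit remainder (Theorem~\ref{mainthm}). The constant and the order of the remainder are optimal (Theorem~\ref{opt}). In the plane, a sequence of convex sets is maximizing precisely when the ratio between diameter and width diverges (Theorem~\ref{seq}). We also obtain the sharp analogue for plates of an inequality of P\'olya (Corollary~\ref{polya}).

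The main difficulty is that the test function has to reproduce the first mode of the clamped beam across any thin domain. On such a domain the amplitude of the membrane eigenfunction $u$ varies from one cross-section to another, so composing $u$ with a fixed profile is not enough. We normalize $\lambda[\Omega]=1$, write $(u,|\nabla u|)=R(\cos\theta,\sin\theta)$, and use the test function $R^2f(\theta)$, where $f$ is the first mode of the beam. Homogeneous functions of an eigenfunction and its gradient, combined with a divergence identity, are used in \cite{dsz,sur} to pass in the opposite direction, from plates to membranes. In \cite{sur} a similar construction is credited to Tang and Zhang~\cite{tanzha}. We borrow this general scheme.

In our setting the test function is differentiated twice, and its energy is of degree four in the Hessian of $u$. We control it by means of the log-concavity of $u$, due to Brascamp and Lieb~\cite{bralie}, in the sharp form proved by Andrews and Clutterbuck~\cite{andclu}. Namely, the matrix $-\cos^2\theta\, D^2\log u$ is non-negative and has trace one. Its spectral decomposition reduces the problem to an inequality for $f$ which does not involve the dimension (Theorem~\ref{beam}).

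\section{Notation and preliminaries}

We denote by $|\Omega|$, $P[\Omega]$ and $d[\Omega]$ the measure, the perimeter and the diameter of a bounded convex open set $\Omega$. For a matrix $M$, we denote by $|M|$ its Hilbert-Schmidt norm. Problems (\ref{classic}) are understood in the weak sense, hence
\begin{equation}\label{ray}
\lambda[\Omega]=\min_{\substack{u\in W^{1,2}_0(\Omega)\\ u\ne0}}\frac{\int_\Omega|\nabla u|^2dx}{\int_\Omega u^2dx},\qquad
\Gamma[\Omega]=\min_{\substack{v\in W^{2,2}_0(\Omega)\\ v\ne0}}\frac{\int_\Omega(\Delta v)^2dx}{\int_\Omega v^2dx}.
\end{equation}
Both quantities are non-increasing with respect to inclusion. They are homogeneous under dilations, of degrees $-2$ and $-4$ respectively.

Convexity enters the proof of (\ref{sharp}) through the following result, which is the case of zero potential in \cite[Thm.~1.5]{andclu}.

\begin{thm}\label{ac}
Let $\Omega$ be a smooth, bounded, uniformly convex open set with diameter $d$, and $u>0$ be its first Dirichlet eigenfunction. Then
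$$
\bigl(\nabla\log u(y)-\nabla\log u(x)\bigr)\cdot\frac{y-x}{|y-x|}\le-\frac{2\pi}{d}\tan\frac{\pi|y-x|}{2d}
$$
for all distinct $x,y\in\Omega$. In particular, letting $y\to x$, we have $-D^2\log u\ge \pi^2d^{-2}I$ in $\Omega$.
\end{thm}

We now describe the clamped beam of length $\pi$. Since
$$
\cos2z\cosh2z-1=2(\cos^2z\sinh^2z-\sin^2z\cosh^2z),
$$
the number $\beta/2$ is the first positive root of $\tan z+\tanh z=0$. We set
$$
k=\frac{\beta}{\pi},\qquad A=-\frac{\cos(\beta/2)}{\cosh(\beta/2)}=\frac{\sin(\beta/2)}{\sinh(\beta/2)}=\frac1{\sqrt{\cosh\beta}}.
$$
The only numerical information on $\beta$ that we need is $4.730<\beta<4.731$, which gives
\begin{equation}\label{num}
2.266<k^2<2.268,\qquad 0.1327<A<0.1329.
\end{equation}
The first eigenvalue of the clamped beam $]-\pi/2,\pi/2[$ is $k^4$, with eigenfunction
\begin{equation}\label{f}
f(\theta)=\cos k\theta+A\cosh k\theta .
\end{equation}
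Thus $f''''=k^4f$ and $f(\pi/2)=f'(\pi/2)=0$.

Throughout the paper we write $s=\sin\theta$ and $c=\cos\theta$. We set
\begin{equation}\label{aux1}
g=\frac{f}{c^2},\qquad j=-\frac{f'}{2sc},\qquad \psi=\frac{ff'''-f'f''}{sc}.
\end{equation}
The singularities at $0$ and $\pm\pi/2$ are removable, so these functions are even and real-analytic in a neighborhood of $[-\pi/2,\pi/2]$. We also set
\begin{equation}\label{aux2}
a=2sc\,j',\qquad b=2(g-j),\qquad T=2s^2\psi+sc\,\psi'.
\end{equation}
By differentiating the equalities $f=c^2g$ and $f'=-2scj$, we get
\begin{equation}\label{ids}
cg'=sb,\qquad f''=-2j\cos2\theta-a,\qquad c^2g''=(1+2s^2)b-a.
\end{equation}

Next, let $\Omega$ and $u$ be as in Theorem~\ref{ac} and assume that $\lambda[\Omega]=1$. Then $u\in C^\infty(\overline\Omega)$, and $\nabla u\ne0$ on $\partial\Omega$ by the Hopf Lemma. We define functions $R>0$ and $\theta\in[0,\pi/2]$ on $\overline\Omega$ by
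\begin{equation}\label{polar}
u=R\cos\theta,\qquad |\nabla u|=R\sin\theta .
\end{equation}
Note that $R=(u^2+|\nabla u|^2)^{1/2}$ is smooth on $\overline\Omega$, and that $\theta$ is smooth at all points of $\overline\Omega$ where $\nabla u\neq0$. By Theorem~\ref{ac}, $u$ has exactly one critical point. We denote by $\Omega'$ the set $\Omega$ with that point removed. In $\Omega'$ we set
\begin{equation}\label{M}
\nu=\frac{\nabla u}{|\nabla u|},\qquad M=\frac{\nabla u\otimes\nabla u-uD^2u}{R^2}=-c^2D^2\log u,
\end{equation}
and
$$
m_1=M\nu\cdot\nu,\qquad m_2=|M\nu|^2,\qquad m_3=|M|^2 .
$$
For the one-dimensional eigenfunction of a slab, one has $m_1=m_2=m_3=1$. In general we have the following

\begin{lem}\label{angle}
The symmetric matrix $M$ is non-negative and has trace one. Moreover, in $\Omega'$ we have
\begin{equation}\label{trans}
1-m_1\ge (N-1)\frac{\pi^2}{d[\Omega]^2}\,c^2
\end{equation}
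and
\begin{equation}\label{theta}
\nabla\theta=-M\nu,\qquad \Delta\theta=\frac{m_3-m_2}{sc}+\frac{2s}{c}(m_1-m_2).
\end{equation}
\end{lem}

{\bf Proof.} Since $\Delta u=-u$, the trace of $M$ is one. By Theorem~\ref{ac}, $M\ge \pi^2d[\Omega]^{-2}c^2I$. Let $\Pi=I-\nu\otimes\nu$. Then $1-m_1={\rm tr}(M\Pi)$, which gives (\ref{trans}).

We set $w=|\nabla u|$. Since $\nabla w=D^2u\,\nu$, we have
$$
R^2\nabla\theta=u\nabla w-w\nabla u=-R^2M\nu .
$$
By computing $\Delta (w^2)$, we get
$$
w(\Delta w+w)=|D^2u|^2-|\nabla w|^2=|D^2u\,\Pi|^2.
$$
Since $uD^2u\,\Pi=-R^2M\Pi$ and $|M\Pi|^2=m_3-m_2$, it follows that
$$
{\rm div}(R^2\nabla\theta)=u(\Delta w+w)=\frac{R^4(m_3-m_2)}{uw}=R^2\,\frac{m_3-m_2}{sc}.
$$
Finally, the equality $\log R=\log u-\log c$ yields
\begin{equation}\label{logR}
\nabla\log R=\frac sc\,(\nu+\nabla\theta).
\end{equation}
Hence $\nabla\log R\cdot\nabla\theta=\frac sc(m_2-m_1)$, and the formula for $\Delta\theta$ follows. \hfill $\Box$

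\section{The upper bound}

Our main result is the following quantitative form of (\ref{sharp}).

\begin{thm}\label{mainthm}
Let $N\ge2$ and $\Omega$ be a bounded convex open set in ${\mathbb{R}}^N$. Then
\begin{equation}\label{main}
\Gamma[\Omega]\le\Bigl(\frac\beta\pi\Bigr)^4\lambda[\Omega]^2-(N-1)\frac{\lambda[\Omega]}{d[\Omega]^2}.
\end{equation}
\end{thm}

For the proof we need a test function and an auxiliary vector field. In the setting of Lemma~\ref{angle}, we define
\begin{equation}\label{test}
v=u^2g(\theta)=R^2f(\theta),\qquad Z=R^2\psi(\theta)\,u\nabla u-\frac85\,u^4\,\nabla\log R .
\end{equation}
In the rest of this section, $f$, its derivatives and the functions in (\ref{aux1}), (\ref{aux2}) are evaluated at $\theta(x)$.

\begin{lem}\label{calc}
The function $v$ and the field $Z$ are smooth on $\overline\Omega$, $v\in W^{2,2}_0(\Omega)$, and $Z=0$ on $\partial\Omega$. In $\Omega'$ we have
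\begin{equation}\label{lapv}
R^{-2}\Delta v=f''+2s^2b(1-m_1)+a(1-m_2)-b(1-m_3)
\end{equation}
and
\begin{equation}\label{divZ}
\begin{split}
R^{-4}{\rm div}Z={}&(f'')^2-k^4f^2+T(1-m_1)\\
&+\frac85c^2\bigl(1-m_3-2s^2(2-m_1-m_2)\bigr).
\end{split}
\end{equation}
\end{lem}

{\bf Proof.} Since $g$ and $\psi$ are even and analytic, near the critical point of $u$ they are smooth functions of $s^2=|\nabla u|^2/R^2$. Thus $v$ and $Z$ are smooth on $\overline\Omega$. Since $u$ vanishes on $\partial\Omega$, so do $v$, $\nabla v$ and $Z$.

By (\ref{polar}) and (\ref{theta}),
\begin{align*}
R^{-2}\Delta v&=2g(s^2-c^2)-4sc\,g'm_1+c^2g''m_2+c^2g'\Delta\theta\\
&=-2g\cos2\theta-2s^2b(m_1+m_2)+c^2g''m_2+b(m_3-m_2),
\end{align*}
where we have used $cg'=sb$. The other two equalities in (\ref{ids}) give (\ref{lapv}).

We now set $h=\psi/c^2$, so that the first summand of $Z$ equals $u^3h\nabla u$. We note that $sc^3h'=T$ and
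$$
(c^4-3s^2c^2)h+T=(sc^3h)'=(ff'''-f'f'')'=k^4f^2-(f'')^2 .
$$
Therefore
$$
R^{-4}{\rm div}(u^3h\nabla u)=(3s^2c^2-c^4)h-Tm_1=(f'')^2-k^4f^2+T(1-m_1).
$$
As for the second summand, (\ref{logR}) gives $u^4\nabla\log R=u^3\nabla u+u^4\tan\theta\,\nabla\theta$. Hence, by (\ref{theta}),
\begin{align*}
R^{-4}{\rm div}(u^4\nabla\log R)&=3s^2c^2-c^4-4s^2c^2m_1+c^2m_2+sc^3\Delta\theta\\
&=-c^2\bigl(1-m_3-2s^2(2-m_1-m_2)\bigr).
\end{align*}
This proves (\ref{divZ}). \hfill $\Box$\\

{\bf Proof of Theorem \ref{mainthm}.} We may assume that $0\in\Omega$. For every $\varepsilon\in]0,1[$ there exists a smooth uniformly convex open set lying between $(1-\varepsilon)\Omega$ and $\Omega$. By the monotonicity and homogeneity of $\lambda$, $\Gamma$ and $d$, it suffices to prove (\ref{main}) for such sets. After a dilation, we may also assume that $\lambda[\Omega]=1$. Thus Lemmas~\ref{angle} and \ref{calc} apply.

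We claim that
\begin{equation}\label{point}
(\Delta v)^2-k^4v^2\le{\rm div}Z-R^4s^2(1-m_1),\qquad{\rm in}\ \Omega'.
\end{equation}
Fix a point of $\Omega'$. Let $e_1,\dots,e_N$ be an orthonormal basis of eigenvectors of $M$, with eigenvalues $p_1,\dots,p_N$. By Lemma~\ref{angle}, $p_i\ge0$ and $\sum_ip_i=1$. We set $\alpha_i=(e_i\cdot\nu)^2$, so that
\begin{equation}\label{mom}
\sum_{i=1}^N\alpha_i=1,\qquad m_1=\sum_{i=1}^N\alpha_ip_i,\qquad m_2=\sum_{i=1}^N\alpha_ip_i^2 .
\end{equation}
Since $m_3=\sum_lp_l^2$, for every $i$ we have $p_i^2\le m_3\le p_i^2+(1-p_i)^2$. Hence there exists $\eta_i\in[2p_i,1+p_i]$ such that
\begin{equation}\label{eta}
1-m_3=(1-p_i)\eta_i .
\end{equation}
We set $H_i=2s^2b+(1+p_i)a-b\eta_i$. By (\ref{lapv}), (\ref{mom}) and (\ref{eta}),
$$
R^{-2}\Delta v=\sum_{i=1}^N\alpha_i\bigl(f''+(1-p_i)H_i\bigr).
$$
By the convexity of the square, it follows that
$$
R^{-4}(\Delta v)^2\le (f'')^2+\sum_{i=1}^N\alpha_i(1-p_i)\bigl(2f''H_i+(1-p_i)H_i^2\bigr).
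$$
In the same way, since $2-p_i-p_i^2=(1-p_i)(2+p_i)$, formula (\ref{divZ}) reads
$$
R^{-4}{\rm div}Z=(f'')^2-k^4f^2+\sum_{i=1}^N\alpha_i(1-p_i)\Bigl(T+\frac85c^2\bigl(\eta_i-2s^2(2+p_i)\bigr)\Bigr).
$$
We subtract, recall that $v=R^2f$, and apply Theorem~\ref{beam} to each pair $(p_i,\eta_i)$. This yields
$$
R^{-4}\bigl({\rm div}Z-(\Delta v)^2+k^4v^2\bigr)\ge s^2\sum_{i=1}^N\alpha_i(1-p_i)=s^2(1-m_1),
$$
and (\ref{point}) is proved.

We now integrate (\ref{point}) over $\Omega$. The integral of ${\rm div}Z$ is zero. Moreover, testing the equation $-\Delta u=u$ with $u^3$ gives $3\int_\Omega u^2|\nabla u|^2dx=\int_\Omega u^4dx$. Thus, by (\ref{trans}),
\begin{align*}
\int_\Omega\bigl((\Delta v)^2-k^4v^2\bigr)dx&\le-\frac{(N-1)\pi^2}{d[\Omega]^2}\int_\Omega u^2|\nabla u|^2dx\\
&=-\frac{(N-1)\pi^2}{3d[\Omega]^2}\int_\Omega u^4dx .
\end{align*}
By Lemma~\ref{ab}, $0<v\le1.62\,u^2$ in $\Omega$. Since $3\cdot1.62^2<\pi^2$, formula (\ref{ray}) gives $\Gamma[\Omega]\le k^4-(N-1)d[\Omega]^{-2}$, which is (\ref{main}). \hfill $\Box$

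\section{Thin domains}

Assume that $\Omega$ is contained in a slab of width $W$, say $0<x_1<W$. For every $v\in C^\infty_c(\Omega)$ we have
$$
\int_\Omega(\Delta v)^2dx=\int_\Omega|D^2v|^2dx\ge\int_\Omega\Bigl(\frac{\partial^2v}{\partial x_1^2}\Bigr)^2dx\ge\frac{\beta^4}{W^4}\int_\Omega v^2dx,
$$
because $\beta^4/W^4$ is the first eigenvalue of a clamped beam of length $W$. Hence
\begin{equation}\label{width}
\Gamma[\Omega]\ge\beta^4/W^4 .
\end{equation}
This elementary bound is enough to show that Theorem~\ref{mainthm} is sharp.

\begin{thm}\label{opt}
For every $N\ge2$, the supremum of $\Gamma[\Omega]/\lambda[\Omega]^2$ among all bounded convex open sets in ${\mathbb{R}}^N$ equals $(\beta/\pi)^4$ and is not attained. Moreover, the boxes $\Omega_L=]0,\pi[\times]0,L[^{N-1}$ with $L\ge\pi$ satisfy
\begin{equation}\label{order}
k^4\lambda[\Omega_L]^2-\Gamma[\Omega_L]\le 2k^4\pi^2N(N-1)\frac{\lambda[\Omega_L]}{d[\Omega_L]^2},
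\end{equation}
hence the remainder in (\ref{main}) has optimal order.
\end{thm}

{\bf Proof.} We write $\lambda=\lambda[\Omega_L]=1+(N-1)\pi^2L^{-2}$. By (\ref{width}), $\Gamma[\Omega_L]\ge k^4$. Hence the left-hand side of (\ref{order}) is at most $k^4(\lambda^2-1)\le2k^4\lambda(\lambda-1)$. Since $d[\Omega_L]^2\le NL^2$, we get (\ref{order}). The first statement follows from Theorem~\ref{mainthm} by letting $L\to\infty$ in (\ref{order}). \hfill $\Box$\\

For a planar convex set $\Omega$, we denote by $W[\Omega]$ the least width of a strip containing it. The next theorem identifies all maximizing sequences.

\begin{thm}\label{seq}
Let $\Omega_n$, $n\in{\mathbb{N}}$, be bounded convex open sets in ${\mathbb{R}}^2$. Then $\Gamma[\Omega_n]/\lambda[\Omega_n]^2\to(\beta/\pi)^4$ if and only if $d[\Omega_n]/W[\Omega_n]\to\infty$.
\end{thm}

{\bf Proof.} Let $\Omega$ be a planar convex set with diameter $d$ and width $W$, placed in the strip $0<x_1<W$. The support function of $\overline\Omega-\overline\Omega$ is at least $W$ on the unit circle, so this set contains the closed disk of radius $W$ centered at zero. Thus $\overline\Omega$ contains a segment of length $W$ which crosses the strip orthogonally.

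The length $\ell$ of the projection of $\Omega$ on the $x_2$-axis satisfies $d^2\le\ell^2+W^2\le2\ell^2$. Hence some point of $\overline\Omega$ has distance at least $d/4$ from the line containing that segment. For every $\varepsilon\in]0,1[$, the triangle spanned by this point and the segment contains a rectangle with sides $(1-\varepsilon)W$ and $\varepsilon d/4$. Therefore
\begin{equation}\label{rect}
\lambda[\Omega]\le\frac{\pi^2}{(1-\varepsilon)^2W^2}+\frac{16\pi^2}{\varepsilon^2d^2}.
\end{equation}

If $d[\Omega_n]/W[\Omega_n]\to\infty$, then $\limsup_nW[\Omega_n]^2\lambda[\Omega_n]\le\pi^2$ by (\ref{rect}). The ratio then converges to $(\beta/\pi)^4$ by (\ref{width}) and (\ref{main}). Conversely, if the ratio converges to $(\beta/\pi)^4$, then $\lambda[\Omega_n]d[\Omega_n]^2\to\infty$ by (\ref{main}). Inequality (\ref{rect}) with $\varepsilon=1/2$ gives $d[\Omega_n]/W[\Omega_n]\to\infty$. \hfill $\Box$\\

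Recall that every bounded convex open set satisfies
\begin{equation}\label{pol}
\lambda[\Omega]\le\frac{\pi^2}{4}\frac{P[\Omega]^2}{|\Omega|^2},
\end{equation}
see P\'olya~\cite{pol} for $N=2$ and Jo\'o and Stach\'o~\cite{joosta} for any $N$. The proof uses functions of the distance from the boundary, which in general do not belong to $W^{2,2}(\Omega)$. Nevertheless, we obtain the following

\begin{corol}\label{polya}
Let $\Omega$ be a bounded convex open set in ${\mathbb{R}}^N$, $N\ge2$. Then
$$
\Gamma[\Omega]<\frac{\beta^4}{16}\frac{P[\Omega]^4}{|\Omega|^4},
$$
and the constant is optimal.
\end{corol}

{\bf Proof.} The inequality follows from (\ref{main}) and (\ref{pol}). For the boxes in Theorem~\ref{opt} we have $\Gamma[\Omega_L]\ge(\beta/\pi)^4$ and $P[\Omega_L]/|\Omega_L|\to2/\pi$ as $L\to\infty$. \hfill $\Box$\\

We leave open the question whether slabs are also extremal, at fixed $\lambda[\Omega]$, for the clamped plate under tension.

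\section{An inequality for the first mode of the clamped beam}

It remains to establish Theorem~\ref{beam}, on which (\ref{point}) relies. It involves only the function $f$ in (\ref{f}). From now on $\theta$ is an independent variable in $[0,\pi/2]$. We begin by estimating the functions in (\ref{aux1}) and (\ref{aux2}).

\begin{lem}\label{ab}
On $[0,\pi/2]$ we have
$$
0\le a\le0.7\,s^2,\qquad 0\le b\le0.35,\qquad 0<j\le g\le1.62 .
$$
\end{lem}

{\bf Proof.} We set $A_+=(4+k^2)A$ and $A_-=4-k^2$. By (\ref{num}), $0.83<A_+<0.84$ and $1.73<A_-<1.74$. By (\ref{ids}) we have $sc\,a=f'\cos2\theta-sc\,f''$, hence
\begin{equation}\label{wr}
(sc\,a)'=-sc\,\omega,\qquad \omega=f'''+4f'=k(A_+\sinh k\theta-A_-\sin k\theta).
\end{equation}
Since $k\pi/2<\pi$ and $\sinh t/\sin t$ is strictly increasing on $]0,\pi[$, the function $\omega/\sin k\theta$ is strictly increasing on $]0,\pi/2]$. Moreover, $sc\,a$ vanishes at $0$ and $\pi/2$. Thus $sc\,a$ first increases and then decreases, and $a\ge0$.

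Next, we consider $U=0.7s^3c-sc\,a$, which also vanishes at $0$ and $\pi/2$. By (\ref{wr}), $U'=sc\,\rho$ on $]0,\pi/2[$, where
$$
\rho=0.7(2\sin2\theta-\tan\theta)+\omega=\sum_{i=0}^\infty\rho_i\frac{\theta^{2i+1}}{(2i+1)!}.
$$
Here
$$
\rho_i=0.7\bigl((-1)^i4^{i+1}-t_i\bigr)+k^{2i+2}\bigl(A_+-(-1)^iA_-\bigr),
$$
and $t_i$ is the derivative of order $2i+1$ of the tangent at zero. In particular, $t_0=1$, $t_1=2$, $t_2=16$ and $t_3=272$. By (\ref{num}),
\begin{align*}
\rho_0&>2.1-2.27\cdot0.91>0, & \rho_1&>-12.6+5.13\cdot2.56>0,\\
\rho_2&>33.6-12\cdot0.91>0, & \rho_3&<-369.6+27\cdot2.58<0 .
\end{align*}
The partial fraction expansion of the tangent gives $t_i\ge2(2i+1)!\,(2/\pi)^{2i+2}$. The sequence $2(2i+1)!/\pi^{2i+2}$ is increasing for $i\ge4$ and exceeds $7$ for $i=4$. Hence, for all $i\ge4$, we have $t_i\ge7\cdot4^{i+1}$ and
$$
\rho_i\le(-4.2+2.58)4^{i+1}<0 .
$$
It follows that $\rho/\theta^6$ is strictly decreasing on $]0,\pi/2[$. Thus $U$ first increases and then decreases, and $U\ge0$. This proves that $a\le0.7s^2$.

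Since $f(\pi/2)=0$, we have
\begin{equation}\label{avg}
c^2g=\int_\theta^{\pi/2}2j(t)\sin t\cos t\,dt=c^2j+\int_\theta^{\pi/2}j'(t)\cos^2t\,dt .
\end{equation}
Therefore $c^2b=\int_\theta^{\pi/2}a(t)\cot t\,dt$, and the bounds for $a$ give $0\le b\le0.35$.

Finally, $j$ is non-decreasing because $a\ge0$, and by (\ref{avg}) $g$ is a weighted average of $j$ on $[\theta,\pi/2]$. Hence $j(0)\le j\le g\le j(\pi/2)$. We conclude by noting that $j(0)=k^2(1-A)/2>0$ and
$$
j(\pi/2)=\frac{f''(\pi/2)}2=k^2A\cosh\frac\beta2=k^2\sqrt{\frac{1+A^2}{2}}<1.62 .
$$
\hfill $\Box$

\begin{lem}\label{Tlem}
On $[0,\pi/2]$ we have $T\ge(9+2.15\,\theta^2)s^2$.
\end{lem}

{\bf Proof.} By (\ref{f}),
$$
ff'''-f'f''=2Ak^3F(k\theta),\qquad F(z)=\cos z\sinh z+\sin z\cosh z .
$$
The quotient $F(z)/z$ is an entire function of $z^4$, of order $1/4$, and equals $2$ at the origin. If $z\ne0$ is a complex zero of $F$, then $\cosh z\cos zt-\cos z\cosh zt$ is an eigenfunction of the clamped beam $-1<t<1$ with eigenvalue $z^4$, hence $z^4>0$. The positive zeros $z_n$ of $F$ are the positive roots of $\tan z=-\tanh z$. They satisfy $(n-\frac14)\pi<z_n<n\pi$ for $n\ge1$, and they are simple since $F'(z)=2\cos z\cosh z$. By the Hadamard Factorization Theorem and the product formula for $\sin2\theta$, we obtain
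$$
\psi(\theta)=4Ak^4\prod_{n=1}^\infty\frac{1-\theta^4/x_n^4}{1-\theta^2/y_n^2},\qquad x_n=\frac{z_n}{k},\quad y_n=\frac{n\pi}{2}.
$$
We have $x_1=y_1$, and $x_n>(n-\frac14)\pi/k>y_n$ for $n\ge2$. The $n$-th factor equals
$$
\Bigl(1+\frac{\theta^2}{x_n^2}\Bigr)\Bigl(1+\frac{(y_n^{-2}-x_n^{-2})\theta^2}{1-\theta^2/y_n^2}\Bigr),
$$
so its Taylor coefficients at zero are non-negative. The same then holds for $\psi$, which is holomorphic for $|\theta|<\pi$. Since $F(z)=2z+O(z^5)$, the Taylor series of $\psi$ begins with $4Ak^4(1+\frac23\theta^2)$. Moreover, $4Ak^4>2.72$ by (\ref{num}). Thus
$$
\psi\ge2.72\Bigl(1+\frac23\theta^2\Bigr),\qquad \psi'\ge2.72\cdot\frac43\theta .
$$
The function $(1-\theta\cot\theta)/\theta^2$ also has non-negative Taylor coefficients, hence $\theta\cot\theta\ge1-4\theta^2/\pi^2$ on $]0,\pi/2]$. By (\ref{aux2}), we conclude that
\begin{align*}
\frac{T}{s^2}&\ge2.72\Bigl(2+\frac43\theta^2+\frac43\theta\cot\theta\Bigr)\\
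&\ge2.72\Bigl(\frac{10}3+\frac43\Bigl(1-\frac4{\pi^2}\Bigr)\theta^2\Bigr)\ge9+2.15\,\theta^2 .
\end{align*}
\hfill $\Box$

\begin{thm}\label{beam}
Let $\theta\in[0,\pi/2]$, $p\in[0,1]$ and $\eta\in[2p,1+p]$. Let $H=2s^2b+(1+p)a-b\eta$. Then
\begin{equation}\label{key}
T+\frac85c^2\bigl(\eta-2s^2(2+p)\bigr)-2f''H-(1-p)H^2\ge s^2 .
\end{equation}
\end{thm}

{\bf Proof.} We denote by $E$ the left-hand side of (\ref{key}) and we set $q=-2f''$.

First, we estimate $q$. Since $3/2<k<2$, we have $\cos k\theta\le\cos(3\theta/2)$. Moreover, with $t=\cos(\theta/2)$,
$$
c^2-\cos(3\theta/2)=(1-t)(1+4t-4t^3)\ge0 .
$$
Hence $q=2k^2(\cos k\theta-A\cosh k\theta)\le2k^2(c^2-A)$. Since $2k^2A>0.6>b$, we get $q+b\le2k^2c^2$. By Lemma~\ref{ab} and (\ref{num}), it follows that
\begin{equation}\label{qup}
b(q+b)\le0.7k^2c^2\le\frac85c^2 .
\end{equation}
On the other hand, (\ref{ids}) and Lemma~\ref{ab} give
\begin{equation}\label{qlow}
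q=4j\cos2\theta+2a\ge-6.5\,(2s^2-1)_+ ,
\end{equation}
where $(\cdot)_+$ denotes the positive part.

Now we write $H=G-b\eta$, where $G=2s^2b+(1+p)a$. Both $G$ and $b\eta$ are non-negative, and $(1-p)\eta\le1$. Thus $(1-p)H^2\le(1-p)G^2+b^2\eta$, and
$$
E\ge T+\Bigl(\frac85c^2-b(q+b)\Bigr)\eta-\frac{16}5s^2c^2(2+p)+qG-(1-p)G^2 .
$$
The coefficient of $\eta$ is non-negative by (\ref{qup}), and $\eta\ge2p\ge2ps^2$. By replacing $\eta$ with $2ps^2$, we get
\begin{equation}\label{E1}
\begin{split}
E\ge{}& T-\frac{32}5s^2c^2+q\bigl(2(1-p)s^2b+(1+p)a\bigr)\\
&-2ps^2b^2-(1-p)G^2 .
\end{split}
\end{equation}
By Lemma~\ref{ab},
$$
0\le2(1-p)s^2b+(1+p)a\le1.4\,s^2,\qquad 2pb^2\le0.25,
$$
and, since $(1-p)(2+p)^2=4-3p^2-p^3\le4$,
$$
(1-p)G^2\le0.49(1-p)(2+p)^2s^4\le2s^4 .
$$
We insert these bounds, (\ref{qlow}) and Lemma~\ref{Tlem} in (\ref{E1}). We obtain $E\ge s^2B$, where
$$
B=8.75+2.15\,\theta^2-6.4\,c^2-2s^2-9.1\,(2s^2-1)_+ .
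$$

It remains to check that $B\ge1$. If $\theta\le\pi/4$, then $B\ge8.75-6.4>1$. If $\theta\ge\pi/4$, then
$$
s^2=\frac12+\frac12\sin\Bigl(2\theta-\frac\pi2\Bigr)\le\frac12+\theta-\frac\pi4\le\theta-0.28,
$$
hence
$$
B=11.45+2.15\,\theta^2-13.8\,s^2\ge11.45+2.15\,\theta^2-13.8\min\{1,\theta-0.28\}.
$$
The right-hand side decreases for $\theta\le1.28$ and increases for $\theta\ge1.28$. Its value at $\theta=1.28$ is larger than $1.17$. Thus $B\ge1$, and (\ref{key}) follows. \hfill $\Box$

\begin{thebibliography}{99}

\bibitem{acnt} P. Acampora, E. Cristoforoni, C. Nitsch and C. Trombetti, An improved version of a spectral inequality by Payne, preprint, 2025.

\bibitem{andclu} B. Andrews and J. Clutterbuck, Proof of the fundamental gap conjecture, {\it J. Amer. Math. Soc.} {\bf 24} (2011), 899--916.

\bibitem{ash} M.S. Ashbaugh, Isoperimetric and universal inequalities for eigenvalues, arXiv:math/0008087.

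\bibitem{ashlau} M.S. Ashbaugh and R.S. Laugesen, Fundamental tones and buckling loads of clamped plates, {\it Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)} {\bf 23} (1996), 383--402.

\bibitem{bralie} H.J. Brascamp and E.H. Lieb, On extensions of the Brunn-Minkowski and Pr\'ekopa-Leindler theorems, including inequalities for log concave functions, and with an application to the diffusion equation, {\it J. Funct. Anal.} {\bf 22} (1976), 366--389.

\bibitem{buofre} D. Buoso and P. Freitas, Sharp inequalities and asymptotics for polyharmonic eigenvalues, arXiv:2506.12791.

\bibitem{dsz} G. Dai, Y. Sun and Y. Zhang, Rayleigh's conjecture for clamped plates in dimensions four and five, arXiv:2611.29957.

\bibitem{joosta} I. Jo\'o and L. Stach\'o, Generalization of an inequality of G. P\'olya concerning the eigenfrequences of vibrating bodies, {\it Publ. Inst. Math. (Beograd) (N.S.)} {\bf 31} (1982), 65--72.

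\bibitem{payne} L.E. Payne, A note on inequalities for plate eigenvalues, {\it J. Math. and Phys.} {\bf 39} (1960), 155--159.

\bibitem{paynerev} L.E. Payne, Isoperimetric inequalities and their applications, {\it SIAM Rev.} {\bf 9} (1967), 453--488.

\bibitem{pol} G. P\'olya, Two more inequalities between physical and geometrical quantities, {\it J. Indian Math. Soc. (N.S.)} {\bf 24} (1960), 413--419.

\bibitem{sur} D. Suragan, Rayleigh's conjecture in dimensions four and five, arXiv:2611.11250.

\bibitem{tanzha} Tang and Zhang, Proof of the planar P\'olya-Szeg\H{o} buckling conjecture, unpublished preprint, 2026, as cited in \cite{sur}.

\end{thebibliography}

\end{document}
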